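\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\normalfont(\alph*),nosep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{prb}{Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{A framework for comparing reliabilities at every $p$\\ and the multigraph conjecture for $Cn\le m\le n^2/C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

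\begin{document}
\maketitle

\begin{abstract}
A multigraph with $n$ vertices and $m$ edges is \emph{$p$-optimal} if no other such multigraph is more likely to stay connected when each edge is kept with probability~$p$. The multigraph conjecture, which originates with Gross and Saccoman in 1998, says that a graph which is optimal for all $p$ among simple graphs remains so when multiple edges are allowed. It is known for $m-n\le3$.

We prove that there is an absolute constant $C$ such that, for $Cn\le m\le n^2/C$ and every $p\in(0,1)$, all $p$-optimal multigraphs are simple. This proves the conjecture throughout that range, which contains a positive proportion of all pairs $(n,m)$ with $m\le\binom n2$. If moreover $p\ge Cn/m$, then the degrees of a $p$-optimal graph differ by at most one. A short separate argument gives simplicity for $m<6n/5$.

The proofs do not require the optimal graphs to be identified. They rest on a correlation inequality for outcomes with three components and, for small~$p$, on effective resistances in randomly contracted graphs.
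\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem of multiple edges}
If $m$ unreliable links are to be placed between $n$ sites, can it ever pay to join two sites twice while two others are not joined at all? The design of reliable networks goes back to Kelmans~\cite{Kelmans} and to Bauer, Boesch, Suffel and Tindell~\cite{Bauer}. Most later work avoids this question by admitting only simple graphs. Here, as in Landgren and Steif~\cite{LS}, graphs may have multiple edges and loops, and an $(n,m)$-graph has $n$ vertices and $m$ edges.

\begin{dfn}[Optimality]
The reliability $R(G)=R(G,p)$ is the probability that the open edges connect all vertices of~$G$, when edges are independently open with probability $p\in(0,1)$. An $(n,m)$-graph with the largest reliability is \emph{$p$-optimal}.
\end{dfn}

\begin{prb}
Given $n$, $m\le\binom n2$ and $p$, decide whether the $p$-optimal graphs are simple.
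\end{prb}

Following Boesch~\cite{Boesch}, a graph is \emph{uniformly most reliable} in a class if it maximizes $R(\cdot,p)$ in the class for every~$p$. Such graphs need not exist~\cite{Kelmans,Myrvold}; see the survey~\cite{Survey}. The following is known as the multigraph conjecture~\cite{GS,MRV}.

\begin{conj}\label{cj.multi}
A graph which is uniformly most reliable among simple $(n,m)$-graphs is uniformly most reliable among all $(n,m)$-graphs.
\end{conj}

Gross and Saccoman~\cite{GS} proved this for $m\le n+2$ and asked for the case $m=n+3$, which was treated in~\cite{RomeroGS,MRV}. Landgren and Steif~\cite{LS} corrected the list of optimal graphs for $m=n+3$, with a proof that covers multigraphs. These arguments depend on knowing the optimal graphs. For large $m-n$ such knowledge seems out of reach: even for $p$ close to~1, the problem is tied to finding regular graphs of maximum girth~\cite{Brand}.

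The difficulty is that a multigraph must be beaten at \emph{every}~$p$. Counting small cuts settles only $p$ close to~1, and counting spanning trees only $p$ close to~0.

We show in Theorem~\ref{t.main} that all $p$-optimal graphs are simple, for all $p$, whenever $Cn\le m\le n^2/C$. This is stronger than Conjecture~\ref{cj.multi} in that range, since it applies whether or not a uniformly most reliable graph exists. We do not settle the whole conjecture: the ranges $6n/5\le m<Cn$ and $m>n^2/C$ remain open, and we do not compute~$C$.

A graph is \emph{almost regular} if its degrees differ by at most one. Constantine~\cite{Constantine} recently proved Boesch's conjecture that, for $m\ge n$, the simple graphs with the most spanning trees are almost regular. That result concerns the limit $p\to0$. In our range, Theorem~\ref{t.main} gives almost regularity for all $p\ge Cn/m$, and so for every fixed $p$ once $m/n$ is large. As in~\cite{Constantine}, we mostly compare an optimal graph with the graphs obtained by moving one edge or switching two. For spanning trees these comparisons are determinant identities, and our main work is to find substitutes for them.

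\subsection{Summary of the paper}
Section~\ref{s.prelim} fixes notation and records what the two surgeries say about an optimal graph. In Section~\ref{s.corr} we prove the correlation inequalities and treat $m<6n/5$. In Section~\ref{s.main} we state the main theorem and divide its proof into four cases, according to a parameter $c$ which for small $p$ is about the expected number of open edges at a vertex.

Very large $c$ is treated in Section~\ref{s.huge}. In Section~\ref{s.local} we show that, in the two middle cases, disconnection is a local event. This is applied to large $c$ in Section~\ref{s.large} and to constant $c$ in Section~\ref{s.const}. Small $c$ is treated in Section~\ref{s.small}. Section~\ref{s.open} discusses what remains.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation and standard tools}
The degree of a vertex $a$ is $d_a$, the maximum degree is $\Delta$, and $\mu_{ab}$ is the number of edges between $a$ and~$b$. The \emph{volume} of a vertex set is $\vol S=\sum_{a\in S}d_a$. The graph $F/S$ arises from $F$ by identifying the vertices of~$S$. We put
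\[
q=1-p,\quad \kappa=\frac1q,\quad \lambda=\frac pq,\quad t=\log\kappa,\quad d=\frac{2m}{n},\quad c=td,\quad \zeta(j)=\frac{q^j}{1-q^j}.
\]
Both $\zeta(j)$ and $j\zeta(j)$ decrease with $j$, and $j\zeta(j)\le1/\lambda$ for $j\ge1$.

For $m\ge n\ge2$, a $p$-optimal graph clearly has no loop, and it has no bridge \cite[Proposition~2.2]{LS}. For the Harris inequality and the basic facts about effective resistance we refer to~\cite{LP}. We also use the following two results.
\begin{itemize}
\item A graph with $n$ vertices and edge-connectivity $k\ge1$ has at most $n^{2j/k}$ cuts of size at most~$j$; see Karger~\cite{Karger}.
\item For a connected graph, the polynomial $\sum_\omega\prod_{e\in\omega}x_e$, summed over the connected spanning subgraphs~$\omega$, is log-concave on the positive orthant. This is a limiting case of the theorem of Br\"and\'en and Huh~\cite{BH} that the homogeneous multivariate Tutte polynomial with cluster weight in $(0,1]$ is Lorentzian.
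\end{itemize}

\subsection{Patterns and their weights}
An \emph{outcome} $\omega$ is the spanning subgraph formed by the open edges.

\begin{dfn}[Weight and pattern]
Let $F$ be connected. The \emph{weight} of a set of outcomes is its probability divided by $R(F)$. An outcome has \emph{pattern} $a|b|xy$ if it has exactly three components, one containing $a$, one containing~$b$, and one containing $x$ and~$y$. The weight of these outcomes is $W_F(a|b|xy)$. Other patterns are defined in the same way. We write
\[
s_F(a,b)=W_F(a|b),\qquad \sigma(F)=\max_{a,b}s_F(a,b),
\]
with $s_F(a,a)=0$, and $s_F(e)=s_F(a,b)$ for $e=ab$.
\end{dfn}

When the graph is the one called $G$, we drop it from the notation. The function $s_F$ is a metric, and
\begin{equation}\label{add}
R(F+ab)=R(F)\bigl(1+p\,s_F(a,b)\bigr),\qquad R(F/\{a,b\})=R(F)\bigl(1+s_F(a,b)\bigr).
\end{equation}
On the connected outcomes, weight is a probability measure, which we call the \emph{connected measure}. Under it, an edge $e$ is an open bridge with probability $\lambda s_F(e)$, and it is open without being a bridge with probability at most~$p$.

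We often use the following observation: changing the requirement on $J$ given edges from ``not all closed'' to ``all closed'' multiplies the weight by~$\zeta(J)$. For example, let $K$ be the component of $b$ in $\omega-a$, and let $J$ be the number of edges of $F$ from $a$ to~$K$. Closing these edges in a connected outcome gives the pattern $a|b$, and every outcome with this pattern arises so. Hence, under the connected measure,
\begin{equation}\label{close}
s_F(a,b)=\E\,\zeta(J),\qquad W_F(a|bz)=\E\bigl[\zeta(J);\,z\in K\bigr],\qquad \sum_{az\in E(F)}W_F(a|bz)=\E\,J\zeta(J).
\end{equation}

\subsection{Moving and switching edges}
In this subsection, $G$ is $p$-optimal and $m\ge n\ge3$.

\begin{lem}\label{l.move}
Let $e=az$ be an edge of $G$ and let $b$ be a third vertex.
\begin{enumerate}
\item $\sigma(G-e)=s_{G-e}(e)$.
\item $W_{G-e}(az|b)\le W_{G-e}(a|bz)$. Equivalently, $q\,W(az|b)\le W(a|bz)+p\,W(a|z|b)$.
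\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{add}, since $e$ can be moved anywhere. The first form of (b) is $s_{G-e}(b,z)\le s_{G-e}(a,z)$ with $W_{G-e}(ab|z)$ subtracted from both sides. The second follows by conditioning on the state of~$e$.
\end{proof}

For edges $e=uv$ and $f=xy$ with four distinct ends, we put
\begin{gather*}
P=W(uv|xy),\qquad X=W(ux|vy)+W(uy|vx),\\
A=W(u|v|xy),\qquad A'=W(uv|x|y),\qquad D=W(u|v|x|y),\\
B=W(ux|v|y)+W(uy|v|x)+W(vx|u|y)+W(vy|u|x).
\end{gather*}
Suppose that $F=G-e-f$ is connected. A subscript $F$ denotes the same weights in~$F$, and $\varrho=R(F)/R(G)$. Conditioning on the states of $e$ and $f$ gives
\begin{equation}\label{convert}
\begin{gathered}
\varrho X_F=\kappa^2X,\qquad \varrho B_F=\kappa^2B,\qquad \varrho\,(P_F+pA_F+pA'_F)=P-\lambda^2D,\\
\varrho A_F=\kappa A-p\kappa^2D,\qquad \varrho A'_F=\kappa A'-p\kappa^2D.
\end{gathered}
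\end{equation}

\begin{lem}\label{l.switch}
With this notation,
\begin{align}
P-\lambda^2D&\le\kappa^2(X+pB/2),\label{S1}\\
(1+q)(2P-\kappa^2X)&\le 2p(A+A')+p\kappa^2B+2p\lambda^2D.\label{S2}
\end{align}
If $e$ has a parallel edge, then also
\begin{equation}\label{S3}
(2\kappa+4)A_F+2A'_F\le B_F+2X_F/p.
\end{equation}
\end{lem}

\begin{rmk}
If each vertex were cut off independently with weight $\zeta$, we would have $A_F\approx A'_F\approx\zeta^2$ and $B_F\approx4\zeta^2$. Then \eqref{S3} would fail for small $X_F$. We have to justify this picture in a graph whose structure is unknown.
\end{rmk}

\begin{proof}
Let $I$ be the total weight in $F$ of the four patterns of the type $u|vxy$. Then
\begin{equation}\label{two}
R(G)/R(F)=1+pI+(1-q^2)X_F+p^2B_F.
\end{equation}
The corresponding ratios for $F+ux+vy$ and $F+uy+vx$ add up to
\[
2+2pI+(1-q^2)(2P_F+X_F)+p^2(2A_F+2A'_F+B_F).
\]
Optimality therefore gives $(1+q)(2P_F-X_F)+p(2A_F+2A'_F-B_F)\le0$. By \eqref{convert} this is \eqref{S2}, and using $1\le1+q\le2$ instead gives \eqref{S1}. If $e'$ is parallel to~$e$, then opening $e'$ turns the pattern $u|v|xy$ into $uv|xy$. Thus $P_F\ge\lambda A_F$, which gives~\eqref{S3}.
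\end{proof}

\section{Correlation framework}\label{s.corr}

\subsection{Inequalities for two and three components}
Let $F$ be any connected graph with vertex set~$V$. For nonempty $T\subseteq V$, put
\[
Z(T)=R(F/T),\qquad g_T(a)=\frac{Z(T\cup\{a\})}{Z(T)}-1.
\]
Thus $g_{\{b\}}(a)=s_F(a,b)$, and $g_{\{u,x\}}(v)\le W_F(v|ux)+W_F(u|v|x)$.

The proof below uses the directed model behind the cluster-popping algorithm of Gorodezky and Pak~\cite{GP}, in the form given by Guo and Jerrum~\cite{GJ}. In that setting, part~(a) is the familiar monotonicity of Shearer's ratios~\cite{Shearer,SS}. Part~(c) comes from running the same induction with an added connection requirement.

\begin{prop}\label{p.corr}\leavevmode
\begin{enumerate}
\item $g_T(a)$ is nonincreasing in $T$.
\item If a cut of size $j$ separates $a$ from $b$, then $s_F(a,b)\ge\zeta(j)$.
\item For vertices $u,x,v,y$, distinct except that $u=x$ is allowed,
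\[
W_F(v|y|ux)\le g_{\{u,x\}}(v)\,W_F(y|ux)+W_F(vy|ux).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Replace each edge by two opposite arcs, independently open with probability~$p$. The probability that $S\supseteq T$ is the set of vertices which reach $T$ equals $q^{e(S,V\setminus S)}$ times the probability that all of $S$ reaches $T$ within~$S$. The same holds in the undirected model, and in both models these probabilities sum to one. By induction on the number of vertices, $Z(T)$ is therefore the probability that every vertex reaches~$T$.

Let $\beta(K)$ be the probability that $K$ is strongly connected and no open arc leaves it. This event depends only on the arcs starting in~$K$. Fix $T$, put $U=V\setminus T$, and write $Z_T(S)=Z(S\cup T)$ for $S\subseteq U$. For $a\in U\setminus S$ we have
\begin{equation}\label{rec}
Z_T(S\cup\{a\})=Z_T(S)+\sum_{K:\;a\in K\subseteq U\setminus S}\beta(K)\,Z_T(S\cup K).
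\end{equation}
Indeed, suppose that every vertex reaches $S\cup T\cup\{a\}$ but $a$ does not reach $S\cup T$. Then the set $K$ reached from $a$ is strongly connected and no open arc leaves it.

\emph{Claim: if $H\ge0$ satisfies \eqref{rec} with ``$\le$'', then $H/Z_T$ is nonincreasing.} We use downward induction on~$|S|$. Let $h=H(S\cup\{a\})/Z_T(S\cup\{a\})$. By induction $H(S\cup K)\le hZ_T(S\cup K)$ whenever $a\in K$, so
\[
H(S)\ge h\Bigl(Z_T(S\cup\{a\})-\sum_K\beta(K)Z_T(S\cup K)\Bigr)=hZ_T(S).
\]

Part (a) is the claim for $H(S)=Z(S\cup T\cup\{b\})$. By (a), identifying one side of the cut to a single vertex does not increase $s_F(a,b)$. Doing so for both sides leaves $j$ parallel edges, which proves~(b).

For (c), take $T=\{u,x\}$. Let $H(S)$ be the probability that every vertex reaches $S\cup\{u\}$ and that $x$ reaches $u$ along a path avoiding~$S$. The argument for \eqref{rec} gives the inequality required of~$H$, because a path to $u$ cannot enter a set $K\not\ni u$ which no open arc leaves.

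Now $R(F)W_F(v|y|ux)$ is the probability of the following directed event: every vertex reaches $\{u,v,y\}$, the vertex $x$ reaches~$u$, neither $v$ nor $y$ reaches~$u$, and $v$ does not reach~$y$. To see this, condition first on the set of vertices that reach~$u$, and then on the set of other vertices that reach~$y$. In the same way, the part of this event on which $y$ reaches $v$ has probability at most $R(F)W_F(vy|ux)$.

On the remaining part, the sets $K$ and $K'$ reached from $v$ and $y$ are disjoint, strongly connected subsets of~$U$. Its probability is at most $\sum\beta(K)\beta(K')H(K\cup K')$. For fixed $K'$, the claim, \eqref{rec} and (a) give
\[
\sum_{K:\;v\in K\subseteq U\setminus K'}\beta(K)H(K\cup K')\le H(K')\,g_{T\cup K'}(v)\le H(K')\,g_T(v).
\]
Finally, $\sum_{K'\ni y}\beta(K')H(K')=R(F)W_F(y|ux)$.
\end{proof}

We record three consequences. The first two come from (c), and the last from~(a):
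\begin{equation}\label{crude}
W_F(a|z|b)\le s_F(a,b)\,s_F(z,b)+W_F(az|b),\qquad B\le4\sigma^2+2X,\qquad D\le(1+\sigma)^3.
\end{equation}

\subsection{Long chains exclude multiple edges}

\begin{prop}\label{p.sparse}
If $3\le n\le m<6n/5$, then every $p$-optimal $(n,m)$-graph is simple.
\end{prop}

\begin{proof}
Suppose that a $p$-optimal $G$ has parallel edges $e,e'$ between $u$ and~$v$. If $\{e,e'\}$ were a cut, then one side, say that of~$v$, would contain another vertex~$z$. This would give $s_{G-e}(u,z)>s_{G-e}(u,v)$, contrary to Lemma~\ref{l.move}(a). So $\{e,e'\}$ is not a cut.

The graph $G$ is bridgeless and not a cycle, so it is a subdivision of a graph with minimum degree at least~3 and at most $3(m-n)$ edges. Since $m>6(m-n)$, one of these edges is subdivided into a chain of at least three edges. Contract one edge of this chain to obtain~$G_0$, and let $f$ be one of its remaining edges.

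Subdividing an edge $h$ of $G_0$ gives the reliability $pR(G_0)+pqR(G_0-h)$. By~\eqref{add}, this is strictly decreasing in $s_{G_0-h}(h)$. The choice $h=f$ gives~$G$, and $s_{G_0-f}(f)\ge\zeta(1)=1/\lambda$ by Proposition~\ref{p.corr}(b). On the other hand, $\lambda s_{G_0-e}(e)<1$, since this is the probability that $e'$ is a bridge under the connected measure of $G_0-e$. So $h=e$ is strictly better, a contradiction.
\end{proof}

\section{Main result}\label{s.main}

\subsection{Statement and division into cases}

\begin{thm}\label{t.main}
There is a constant $C$ such that the following holds whenever $Cn\le m\le n^2/C$.
\begin{enumerate}
\item For every $p\in(0,1)$, every $p$-optimal $(n,m)$-graph is simple.
\item If $p\ge Cn/m$, then every $p$-optimal $(n,m)$-graph is almost regular.
\end{enumerate}
\end{thm}

\begin{cor}
Conjecture~\ref{cj.multi} holds for $Cn\le m\le n^2/C$ and for $m<6n/5$.
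\end{cor}

\begin{proof}
By Theorem~\ref{t.main} and Proposition~\ref{p.sparse}, the maximum of $R(\cdot,p)$ over all $(n,m)$-graphs is attained by a simple graph for each~$p$.
\end{proof}

If Theorem~\ref{t.main} fails for every~$C$, there is a sequence of $p$-optimal graphs $G$ with
\[
d\to\infty\qquad\text{and}\qquad d/n\to0,
\]
where $p$ varies along the sequence. Moreover, either every $G$ has a multiple edge, or $c\ge pd\to\infty$ and no $G$ is almost regular. After passing to a subsequence, we are in one of four cases.
\begin{itemize}[nosep]
\item \emph{Case I:} $c\ge100\log n$.
\item \emph{Case II:} $c\to\infty$ and $c<100\log n$.
\item \emph{Case III:} $c$ tends to a positive finite limit.
\item \emph{Case IV:} $c\to0$.
\end{itemize}
These are excluded by Propositions~\ref{p.I}, \ref{p.II}, \ref{p.III} and~\ref{p.IV}, which together prove the theorem. From now on, $G$ is a term sufficiently far out in such a sequence. All estimates are uniform in the vertices and edges involved.

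\subsection{First estimates}

\begin{lem}\label{l.components}
Let a graph with $n'$ vertices have edge-connectivity at least~$k$, and let each edge open at an independent exponential time of rate one. If $N(\tau)$ is the number of components at time~$\tau$, then $N(\tau)-1$ is stochastically dominated by $\mathrm{Bin}(n'-1,e^{-k\tau/2})$.
\end{lem}

\begin{proof}
While $N\ge2$, at least $kN/2$ edges join different components. So $N-1$ decreases at least as fast as a population whose members die independently at rate~$k/2$.
\end{proof}

At time $t$, this process gives percolation with parameter~$p$.

\begin{lem}\label{l.first}\leavevmode
\begin{enumerate}
\item We have $\sigma\ge\zeta(d)$. If $c$ is bounded, then $\lambda\sigma=O(1/d)$. If $c\to\infty$, then $\sigma=O(e^{-c/9})$.
\item Every edge satisfies $s(e)\ge q\sigma/4$. If $c$ is bounded, then $s(e)\ge(1-O(1/d))\sigma$.
\item The edge-connectivity of $G$ is $\Omega(d)$, and it is at least $d/10$ if $c\to\infty$.
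\item $\Delta=O(\kappa d)$.
\end{enumerate}
\end{lem}

\begin{proof}
For an edge $e=xy$, put $\sigma_e=\sigma(G-e)=s_{G-e}(e)$. By \eqref{add},
\begin{equation}\label{se}
\lambda s(e)=\frac{p\sigma_e}{1+p\sigma_e}.
\end{equation}
Deleting $e$ from an outcome with pattern $a|b$ preserves the pattern unless $e$ is an open bridge. In that case it gives $a|b|x$ or $a|b|y$. So \eqref{crude} yields
\begin{equation}\label{sigmae}
\sigma\le\sigma_e(1+2p+2p\sigma_e).
\end{equation}

(a) The first statement is Proposition~\ref{p.corr}(b) at a vertex of minimum degree. An outcome has fewer than $n$ bridges, so some edge has $\lambda s(e)\le2/d$. For bounded~$c$, the second statement now follows from \eqref{se} and~\eqref{sigmae}.

Let $c\to\infty$. The graph $G$ has a subgraph $H$ with $n'\ge2$ vertices and edge-connectivity at least $d/2$. Otherwise all edges could be removed by deleting at most $n-1$ cuts of size less than~$d/2$. The expected number of edges joining different components of $H$ is $-\frac{d}{d\tau}\E N(\tau)$, and it decreases with time. At time $t$ it is thus at most $(2/t)\,\E(N(t/2)-1)\le(2/t)\,n'e^{-c/8}$. Since $H$ has at least $dn'/4$ edges, one of them, $e=xy$, has its ends disconnected in $\omega-e$ with probability at most $8\kappa e^{-c/8}/c\le e^{-c/9}$. Conditioned on the increasing event that $(G-e)/\{x,y\}$ stays connected, this probability becomes $\sigma_e/(1+\sigma_e)$. The Harris inequality gives $\sigma_e=O(e^{-c/9})$, and \eqref{sigmae} applies.

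(b) By (a) we have $\lambda\sigma\to0$, so $p\sigma_e=O(\lambda\sigma)$ for every edge. Now combine \eqref{se} and~\eqref{sigmae}.

(c) This follows from (a) and Proposition~\ref{p.corr}(b).

(d) Given $a$, choose $b$ with $s(a,b)\ge\sigma/2$. For an edge $e=az$ with $z\ne b$, we use \eqref{crude} and Lemma~\ref{l.move}(b) to obtain
\[
s(a,b)\le s_{G-e}(a,b)+pW_{G-e}(a|z|b)\le(2+o(1))\,s_{G-e}(a,b)\le(4+o(1))\,W_{G-e}(a|bz).
\]
Hence $s(a,b)\le5\kappa W(a|bz)$, which also holds for $z=b$. Summing over the edges at $a$ and using~\eqref{close},
\[
d_a\,s(a,b)\le5\kappa\,\E J\zeta(J)\le5\kappa\bigl(d\,s(a,b)+d\,\zeta(d)\bigr)\le15\kappa d\,s(a,b).\qedhere
\]
\end{proof}

In particular, all but $o(m)$ edges $f$ are disjoint from a given edge~$e$, and $F=G-e-f$ is connected. Deleting $e$ and $f$ disconnects a connected outcome only if one of them is a bridge or the two form a cut. So $1\ge\varrho\ge1-2\lambda\sigma-\lambda^2\sigma$, and $\varrho\to1$.

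\section{The optimal graphs for very large \texorpdfstring{$c$}{c}}\label{s.huge}

In Case~I we compare $G$ with one explicit graph. Let $d_0=\lfloor d\rfloor$.

\begin{lem}\label{l.model}
There is a simple almost regular $(n,m)$-graph $G^*$ in which the vertices of one of the degrees $d_0$, $d_0+1$ form an independent set~$I$, possibly empty, and every cut with at least three vertices on each side has at least $3d-O(1)$ edges.
\end{lem}

\begin{proof}
The degree sequence is determined by $n$ and~$m$. Call the two degree classes $I$ and~$J$, with degrees $d_I$ and~$d_J$, where $d_I|I|\le d_J|J|$. Then $|I|\le2|J|$. Identify $J$ with the integers modulo~$|J|$. Join the $i$th vertex of $I$ to the integers in the half-open interval of length $d_I$ starting at $i|J|/|I|$. Each vertex of $J$ receives $d_I|I|/|J|$ edges, rounded up or down. It therefore still needs $r$ or $r+1$ edges, for some $r\ge0$.

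If $r\ge3$, also join all vertices of $J$ at cyclic distance at most $\lfloor(r-1)/2\rfloor$. In either case, the remaining demands are at most~3, differ by at most one and have even sum. They are therefore met by a simple graph on~$J$. If $r\ge3$, this graph has at least $|J|/2$ edges, and $d=o(|J|)$. So any of its edges which duplicates an earlier edge can be removed by switching it with a distant one. This defines~$G^*$.

Two vertices of $J$ at distance at most~5 have $d-O(1)$ common neighbors. If a cut separates them, they are incident with $d-O(1)$ of its edges. Let $S$ be the side with fewer vertices in~$J$, and let $k=\min(3,|S\cap J|)$. By repeatedly removing two consecutive separated vertices from the cyclic order, we find $k$ disjoint separated pairs at distance at most~5. If $k<3$, then $S$ also contains $3-k$ vertices of~$I$, each incident with $d-O(1)$ edges of the cut. Only $O(1)$ edges are counted twice.
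\end{proof}

\begin{prop}\label{p.I}
In Case~I, $G$ is simple and almost regular.
\end{prop}

\begin{proof}
Here $n\le q^{-d/100}$ and $p\ge1/n$. For a loopless graph, put $z_a=q^{d_a}$ and
\[
\Psi=\sum_az_a-\sum_{a<b}z_az_b+\sum_{a<b}z_az_b(\kappa^{\mu_{ab}}-1)^2.
\]
This is the expected number of components with one or two vertices, minus the expected number of pairs of isolated vertices.

By Karger's bound, $G^*$ has at most $q^{-0.03j}$ cuts of size~$j$. So with probability at least $1-q^{2.7d}$, no cut with at least three vertices on each side is closed. Inclusion--exclusion for the isolated vertices then gives
\begin{equation}\label{upper}
1-R(G^*)\le\Psi(G^*)+q^{2.6d}\le q^{0.98d}.
\end{equation}
By optimality, every cut of $G$ has at least $0.98d$ edges.

Write $\partial S$ for the size of the cut around~$S$. If disjoint sets $S$ and $S'$ are both components, then
\begin{equation}\label{both}
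\tfrac12\bigl(\partial S+\partial S'+\partial(S\cup S')\bigr)
\end{equation}
specified edges are closed. For two single vertices this is at least $1.47d$, so $1-R(G)\ge\sum z_a-n^2q^{1.47d}$. By~\eqref{upper}, the sum $\sum z_a$ for $G$ exceeds that for $G^*$ by at most $q^{1.4d}$. By convexity, a degree outside $\{d_0,d_0+1\}$ would cause an excess of at least $p^2q^{d_0}\ge q^{1.02d}$. Hence $G$ is almost regular.

Suppose that the largest multiplicity in $G$ is $\mu\ge2$. For $|S|=2$ we have $\partial S\ge2d_0-2\mu$. If $|S'|=2$, then \eqref{both} is at least $2d_0-2\mu+0.49d$. If $|S'|=1$, it is at least
\[
\tfrac12\bigl(3d_0-2\mu+\max(0.98d,\;3d_0-6\mu)\bigr)\ge2d_0-2\mu+0.3d,
\]
as one sees by separating $\mu\le d/3$ from $\mu>d/3$. Bonferroni's inequality for the components with at most two vertices thus gives $1-R(G)\ge\Psi(G)-q^{2.2d-2\mu}$.

For the given degrees, $\sum_{ab\in E}z_az_b$ is an increasing function of the number of edges inside~$I$, so $G^*$ minimizes it. Also $(\kappa^j-1)^2\ge j^2\lambda^2$ for every $j\ge0$. The pair with multiplicity $\mu$ therefore gives
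\[
\Psi(G)-\Psi(G^*)\ge\tfrac12q^{2d_0+2}(\kappa^\mu-1)^2\ge\tfrac12p^2q^{2d_0+2-2\mu}\ge q^{2.1d-2\mu}.
\]
Together with \eqref{upper}, this gives $R(G)<R(G^*)$, a contradiction.
\end{proof}

\section{Disconnection is local}\label{s.local}

Throughout this section we are in Case~II or~III. Then $p$, $q$ and $\sigma$ are at least $n^{-O(1)}$. Since $\kappa\le n^{100/d}$, we have $d/n=o(q^\ell)$ for every fixed~$\ell$.

\begin{dfn}[Small side]
The \emph{small side} of an outcome with two components is the component of smaller volume, with ties broken by a fixed rule. Let $W(S)$ be the weight of the outcomes with small side~$S$. Let $w(a)$ and $w(a,b)$ be the weights of those whose small side contains~$a$, respectively $a$ and~$b$. Put $\gamma=\max_{a\ne b}w(a,b)$.
\end{dfn}

If $a$ is in the small side, then the large side is the only component of $\omega-a$ with volume at least~$m$. It can therefore be recovered after any change to the edges at~$a$.

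\subsection{Cuts with many edges}

\begin{lem}\label{l.wide}
There is a sequence $\delta$, which is $o(q^\ell)$ for every fixed~$\ell$, such that the two-component outcomes whose cut has more than $\delta^2m$ edges have total weight at most $e^{-\sqrt n}$.
\end{lem}

\begin{proof}[Proof in Case II]
Take $\delta=\max(e^{-c/100},n^{-1/5})$. By Lemmas~\ref{l.components} and~\ref{l.first}(c), the expected number of cuts that are closed at time $t/2$ is at most $\exp(ne^{-c/40})$. A cut with more than $\delta^2m$ edges then stays closed until time $t$ with probability at most $\exp(-c\delta^2n/4)$. Comparison with a path whose edges have multiplicity $\lfloor d/2\rfloor$ shows that $R(G)\ge\exp(-ne^{-c/3})$. The total weight is therefore at most $\exp(-\delta^2n)$.
\end{proof}

\begin{proof}[Proof in Case III]
Here $q\to1$ and all degrees are $\Theta(d)$. It suffices to prove a bound $e^{-\Omega(n)}$ for each fixed~$\delta$, and then to let $\delta$ tend to zero slowly. Put $\Lambda=\prod_a(1-q^{d_a})$. We first show that
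\begin{equation}\label{tight}
R(G)\ge\Lambda e^{-o(n)}.
\end{equation}
Explore the complete graph $K_k$ from one vertex, as in~\cite{HS}. The steps at which the other vertices are discovered can be modeled by independent geometric variables, and the outcome is connected exactly when these form a parking function. Conditioned on being at most~$k$, the variables are stochastically smaller than uniform ones, which form a parking function with probability~$1/k$. Hence $R(K_k)\ge(1-q^k)^{k-1}/k$. Now divide the $n$ vertices into cliques of orders between $(1-o(1))d$ and~$d$, and connect these by single edges. This uses at most $m$ edges and gives reliability at least $(1-q^d)^ne^{-o(n)}$. By concavity $\Lambda\le(1-q^d)^n$, so \eqref{tight} follows.

In the directed model of Section~\ref{s.corr}, every vertex other than the root needs an open outgoing arc. So in any graph, the reliability is at most the product of $1-q^{\deg a}$ over all vertices but one. Fix $\eta>0$, and consider two non-root vertices of $G$ joined by at least $\eta d$ edges. Given that both have an open outgoing arc, no open arc leaves the pair with probability~$\Omega(1)$. These events are independent for disjoint pairs, so \eqref{tight} allows only $o(n)$ disjoint pairs of this kind. Each vertex lies in $O(1/\eta)$ such pairs, and $\eta$ is arbitrary. Hence all but $o(n)$ vertices have all their multiplicities~$o(d)$. The transition matrix $\Pi$ of the random walk on $G$ therefore satisfies $\tr\Pi^k=o(n)$ for every fixed $k\ge1$.

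Consider a cut with more than $\delta^2m$ edges and connected sides. Let $\phi_a$ be the fraction of the edges at $a$ which do not cross it. By the product bound, the two sides are the components with probability at most
\[
p^{-2}\prod_aq^{(1-\phi_a)d_a/2}\,(1-q^{\phi_ad_a})=p^{-2}\Lambda\prod_a\frac{\sinh(\phi_atd_a/2)}{\sinh(td_a/2)}\le\Lambda e^{-\Omega(n)}\prod_a\phi_a.
\]
For the last step, the convexity of $\log(\sinh y/y)$ bounds each factor by $\phi_a\exp(-\Omega(1-\phi_a))$, and $\sum(1-\phi_a)=\Omega(n)$.

Let every vertex independently choose a random incident edge and point along it. Then $\prod\phi_a$ is the probability that no chosen edge crosses the cut. Summed over all cuts, this is at most $\E\,2^{N}$, where $N$ is the number of cycles of the resulting map. For every fixed $L$,
\[
\E\,2^N\le2^{n/L}\exp\Bigl(\sum_{k\le L}\tr\Pi^k\Bigr),
\]
so $\E\,2^N=e^{o(n)}$. With \eqref{tight}, this finishes the proof.
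\end{proof}

\subsection{Small sides with more than one vertex}
For an edge $e$, let $\overline X(e)$ be the average of $X$ over the edges $f$ disjoint from~$e$.

\begin{lem}\label{l.local}\leavevmode
\begin{enumerate}
\item $\gamma=O(\kappa^2p\sigma^2)$.
\item $\overline X(e)=o(q^\ell p\sigma^2)$ for every edge $e$ and every fixed $\ell$.
\item $w(a)\le\zeta(d_a)+(1+td_a)\gamma$ for every vertex $a$.
\item For $\eta\ge\delta$, the small sides of volume above $\eta m$ have total weight at most $3\gamma/\eta+e^{-\sqrt n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a two-component outcome \emph{narrow} if its cut has at most $\delta^2m$ edges. In a narrow outcome, a side of volume above $\eta m$ contains at least $\eta m/3$ edges of~$G$. Summing $w(a,b)$ over all edges $ab$ proves~(d).

For (c), let $J$ be the number of edges from $a$ to the large side. Opening some of them gives a connected outcome, so $\sum_{S\ni a}W(S)/\zeta(J)\le1$. Moreover,
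\[
\zeta(d_a)/\zeta(J)\ge q^{d_a-J}J/d_a\ge1-(t+1/d_a)(d_a-J).
\]
Since $\sum_{S\ni a}W(S)(d_a-J)\le d_a\gamma$, part (c) follows.

We prove (a) and (b) by bounding each of the two quantities in terms of the other. Let $\gamma_0$ be the maximum of $w(a,b)$ over the edges~$ab$, and let $\overline X=\max_e\overline X(e)$.

\emph{Step 1: switching.} The quantity $P-\lambda^2D$ is the weight of the outcomes with pattern $uv|xy$ in which $e$ and $f$ are not both open bridges. The large side of a narrow outcome contains at least $m/3$ edges that are not open bridges. Sum \eqref{S1} over $f$ and use \eqref{crude} to obtain
\begin{equation}\label{gX}
\gamma_0\le6\kappa^2(\overline X+p\sigma^2)+e^{-\sqrt n}.
\end{equation}

\emph{Step 2: moving a vertex to the large side.} Since $td_a$ is bounded away from zero and $p\le t$, there are constants $\varepsilon>0$ and $\vartheta<1$ such that
\[
p\,d_a\,\kappa^{\varepsilon d_a}\,\zeta\bigl((1-\varepsilon)d_a\bigr)\le\vartheta\qquad\text{for all }a.
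\]
Say that $a$ \emph{leaks} if it is in the small side and at most $\varepsilon d_a$ of its edges lie inside that side. The outcomes in which $a$ is in the small side without leaking have weight at most $\gamma_0/\varepsilon$.

Fix an edge $ab$. Suppose that it is open and that $a$ leaks, and let $K$ be the component of $b$ in $\omega-a$. Close the $i$ edges from $a$ to~$K$, and open at least one of the $J$ edges from $a$ to the large side. The new small side is~$K$. With all other edges fixed, the ratio of the old weight to the new one is $p\kappa^i\zeta(J)\le\vartheta/d_a$. So for every function $\varphi\ge0$ on vertex sets,
\begin{equation}\label{leak}
\sum_{\omega:\ a\text{ leaks},\ ab\text{ open}}\mathrm{weight}(\omega)\,\varphi(K)\le\frac{\vartheta}{d_a}\sum_{S\ni b}W(S)\varphi(S).
\end{equation}
Let $a'\neq a$ be nonadjacent to~$a$, take for $\varphi(S)$ the indicator of $a'\in S$, and sum over the edges at~$a$. This gives $w(a,a')\le\gamma_0/\varepsilon+\vartheta\gamma$. Hence $\gamma=O(\gamma_0)$.

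\emph{Step 3: bounding $\overline X$.} Put
\[
Y=\max_a\ \frac1m\sum_{S\ni a,\ \vol S\le\delta m}W(S)\vol(S\setminus\{a\}).
\]
Suppose that disjoint edges $e$ and $f$ both cross the cut, and let $a$ be the end of $e$ in the small side~$S$. Then $f$ has an end in $S\setminus\{a\}$. Using (d) with $\eta=\delta$ for the larger small sides, we get
\[
\overline X=O\bigl(Y+\delta\gamma+e^{-\sqrt n}\bigr).
\]
In the sum defining $Y$, the outcomes in which $a$ does not leak contribute at most $\delta\gamma/\varepsilon$. In the others, $\vol(S\setminus\{a\})$ is at most the sum of $d_b+\vol(K\setminus\{b\})$ over the open edges~$ab$. The terms $d_b$ contribute at most $\Delta^2\gamma/m$. By~\eqref{leak}, the other terms contribute at most~$\vartheta Y$. Therefore
\[
\overline X=O\bigl((\delta+\kappa^2d/n)\gamma+e^{-\sqrt n}\bigr).
\]
Since $\delta+\kappa^2d/n=o(q^\ell)$ for every~$\ell$, substitution into \eqref{gX} proves (a), and then~(b).
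\end{proof}

\section{The optimal graphs for large \texorpdfstring{$c$}{c}}\label{s.large}

In this section we are in Case~II. We write $O^*(h)$ for $O(c^\ell\kappa^\ell h)$ with some fixed~$\ell$. Since $\kappa=e^{c/d}$, Lemma~\ref{l.first}(a) shows that $O^*(\sigma^\eta)=o(1)$ for every fixed $\eta>0$.

For distinct vertices, a pattern $ab|a'b'$ has weight at most $2\gamma=O^*(p\sigma^2)$. By Proposition~\ref{p.corr}(c), a pattern $a|b|a'b'$ then has weight $O^*(\sigma^2)$. Considering the position of a fourth vertex, we get
\begin{equation}\label{three}
W(a|b|a')=O^*(\sigma^2).
\end{equation}
A weight in $F=G-e-f$ is at most $2\kappa^2$ times the corresponding weight in~$G$, so these bounds also hold in~$F$.

\begin{lem}\label{l.isolate}
Let $H$ be $G$ or $F$, and put $z_a=q^{\deg_Ha}$. The outcomes of $H$ in which $a$ is isolated and the rest is connected have weight at least $z_a-O^*(\sigma^{1.1})$. Those in which $a$ and $b$ are isolated and the rest is connected have weight at least $z_az_b-O^*(\sigma^{2.1})$.
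\end{lem}

\begin{proof}
Let $a$ have degree $k$ in a connected graph~$H'$. If $\omega$ is connected but $\omega-a$ is not, then some component of $\omega-a$ is joined to $a$ by $i\le k/2$ edges of~$H'$. Closing these divides the weight by $\kappa^i-1\le i\lambda\kappa^{k/2}$. Distributing the factor $i$ over those edges gives
\begin{equation}\label{cutv}
R(H'-a)/R(H')\ge1-k\lambda\kappa^{k/2}\sigma(H').
\end{equation}
Since $z_a,z_b\le\kappa\sigma$, each assertion is trivial unless the $z$-values in it are at least~$\sigma^{1.1}$. Then \eqref{cutv} gives $R(H-a)/R(H)\ge1-O^*(\sigma^{0.45})$, which proves the first assertion. With \eqref{three}, it also gives $\sigma(H-a)=O^*(\sigma^{0.9})$. Applying \eqref{cutv} to $b$ in $H-a$ now loses only $O^*(\sigma^{0.35})$, which proves the second.
\end{proof}

\begin{prop}\label{p.II}
In Case~II, $G$ is simple and almost regular.
\end{prop}

\begin{proof}[Proof that $G$ is simple]
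Suppose that $e=uv$ has a parallel edge. By Lemma~\ref{l.local}(b), we can choose $f=xy$ disjoint from $e$ with $X_F=o(pq^2\sigma^2)$. Put $\alpha_a=q^{d_a-1}$ and $\alpha=\min(\alpha_u,\alpha_v)$.

In an outcome with pattern $v|ux$, either $v$ is isolated, or the small side contains $v$ and a neighbor, or it contains $u$ and~$x$. Hence
\[
W_F(v|ux)\le\zeta(d_v-1)+2\kappa^2(\Delta+1)\gamma=\alpha_v+O^*(\sigma^2),
\]
and likewise for the other patterns of this type. Proposition~\ref{p.corr}(c) and \eqref{three} give
\[
B_F\le(\alpha_u+\alpha_v)(\alpha_x+\alpha_y)+2X_F+O^*(\sigma^3).
\]
We bound $A_F$ and $A'_F$ from below by Lemma~\ref{l.isolate}. Then \eqref{S3} becomes
\begin{equation}\label{bilinear}
(2\kappa+4)\alpha_u\alpha_v\le(\alpha_u+\alpha_v)(\alpha_x+\alpha_y)-2\alpha_x\alpha_y+o(q^2\sigma^2).
\end{equation}

By Lemma~\ref{l.move}(b), $qW(uv|x)\le W(v|ux)+pW(u|v|x)$. Lemmas~\ref{l.isolate} and~\ref{l.local}(c) turn this into $q^{d_x+1}\le q^{d_v}+O^*(\sigma^{1.1})$. By symmetry,
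\[
\alpha_x,\ \alpha_y\le\kappa\alpha+O^*(\sigma^{1.1}).
\]
The expression $(\alpha_u+\alpha_v)(\alpha_x+\alpha_y)-2\alpha_x\alpha_y$ is affine in each of $\alpha_x$ and~$\alpha_y$, and it is at most $2\kappa\alpha_u\alpha_v$ at every corner of $[0,\kappa\alpha]^2$. So \eqref{bilinear} gives $\alpha=o(q\sigma)$. But then
\[
q\sigma/4\le s(f)\le w(x)+w(y)\le2\alpha+O^*(\sigma^{1.1})=o(q\sigma),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof that $G$ is almost regular]
Let $b$ have minimum degree, and suppose that $d_a\ge d_b+2$. Choose an edge $az$ with $z\ne b$. Since $\sigma\le2\max_vw(v)$, Lemma~\ref{l.local}(c) gives $\zeta(d_b)\ge\sigma/3$. Hence $\kappa^{d_b/2}=O(\sigma^{-1/2})$.

We argue as for \eqref{cutv}. Under the connected measure, $a$ and $z$ lie in different components of $\omega-b$ with probability at most
\[
\lambda\kappa^{d_b/2}\sum_{bv\in E}\bigl(W(av|bz)+W(zv|ab)\bigr)\le\lambda\kappa^{d_b/2}(4\Delta\gamma+2\sigma)=O^*(p\sigma^{1/2}).
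\]
Here we used that $G$ is simple to bound the terms with $v\in\{a,z\}$. By~\eqref{close}, $W(az|b)\ge\zeta(d_b)-O^*(p\sigma^{3/2})$. On the other hand,
\[
W(a|bz)\le w(a)+\gamma\le q^2\zeta(d_b)+O^*(p\sigma^2).
\]
Lemma~\ref{l.move}(b) and \eqref{three} now give $pq\,\zeta(d_b)=O^*(p\sigma^{3/2})$. This contradicts $\zeta(d_b)\ge\sigma/3$.
\end{proof}

\section{The optimal graphs for constant \texorpdfstring{$c$}{c}}\label{s.const}

In Case~III we have $p=\Theta(1/d)$, $\sigma=\Theta(1)$, $\zeta(d_a)=\Theta(1)$ and $\gamma=O(p)$. A vertex which is cut off may now take other vertices with it, so it is no longer enough to count isolated vertices.

\begin{prop}\label{p.III}
In Case~III, $G$ is simple.
\end{prop}

\begin{proof}
Suppose that $e=uv$ has a parallel edge. A bar denotes the average over the edges $f=xy$ disjoint from~$e$, each taken in both directions. By \eqref{S3}, \eqref{convert}, \eqref{crude} and Lemma~\ref{l.local}(b),
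\[
6\overline A\le\overline B+o(1).
\]
We obtain a contradiction by showing that $\overline B\le\sigma^2+o(1)$ and $\overline A\ge\sigma^2/4-o(1)$.

\emph{Step 1: the upper bound.} Consider the covariance matrix of the edge indicators under the connected measure. The log-concavity quoted in Section~\ref{s.prelim} says that this matrix is bounded above, as a quadratic form, by the diagonal matrix of edge probabilities. These are at most $p+\lambda\sigma=O(p)$. So the covariance matrix has norm $O(p)$, and $\sum_f\Cov(e,f)^2=O(p^2)$. Since $mp^2\to\infty$, the average of $|\Cov(e,f)|$ is~$o(p^2)$. By \eqref{add} and~\eqref{two},
\[
\Cov(e,f)=q^2\,\frac{R(F)R(G)-R(G-e)R(G-f)}{R(G)^2}=p^2q^2\varrho^2\bigl(B_F-X_F-s_F(e)s_F(f)\bigr).
\]
It follows that $\overline B\le\sigma^2+o(1)$.

\emph{Step 2: the weights of $u$ and $v$.} For any two vertices, $s(a,b)=w(a)+w(b)-2w(a,b)$. By Lemma~\ref{l.first}(b), the average of $w(x)$ is at least $\sigma/2-o(1)$. By Lemma~\ref{l.local}(d), the averages of $w(u,x)$ and $w(v,x)$ are~$o(1)$. Averaging $s(u,x)\le\sigma$ thus gives $w(u)\le\sigma/2+o(1)$, and likewise for~$v$. As $w(u)+w(v)\ge s(e)=\sigma-o(1)$, both weights equal $\sigma/2+o(1)$. By Lemma~\ref{l.local}(c), $\zeta(d_u)\ge\sigma/2-o(1)$.

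\emph{Step 3: $u$ rarely separates $x$ from $y$.} Say that $u$ \emph{separates} $f$ if $x$ and $y$ lie in different components of $\omega-u$. One of these two components has volume at most~$m$. Fix $\eta>0$ and use the connected measure. The expected number of components of $\omega-u$ is at most the expected number of open edges at~$u$, which is~$O(1)$. So the components of volume at most $\eta m$ account for $O(\eta m)$ edges~$f$ in expectation. A component with volume in $(\eta m,m]$ can be cut off from~$u$, which multiplies the weight by at least~$\zeta(d_u)$. By Lemma~\ref{l.local}(d), such a component exists with probability~$o(1)$. As $\eta$ is arbitrary, $u$ separates $f$ with average probability~$o(1)$.

\emph{Step 4: the lower bound.} Start with the outcomes whose small side contains~$v$. Discard those whose small side contains $u$, $x$ or~$y$, and those in which $v$ has fewer than $d_v/2$ edges to the large side. On average, this loses weight~$o(1)$.

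In the remaining outcomes, opening exactly one edge from $v$ to the large side gives a connected outcome, from which the original can be recovered. Summed over the choices, this multiplies the weight by at least $\lambda d_v/2=\Omega(1)$, and it does not affect whether $u$ separates~$f$. By Step~3, we may therefore also discard the outcomes in which $u$ separates~$f$, again losing $o(1)$ on average.

In what is left, close all edges from $u$ to the component of $x$ in $\omega-u$. This gives the pattern $u|v|xy$ and multiplies the weight by at least $\zeta(d_u)$. Hence
\[
\overline A\ge\zeta(d_u)\bigl(w(v)-o(1)\bigr)\ge\sigma^2/4-o(1).\qedhere
\]
\end{proof}

\section{The optimal graphs for small \texorpdfstring{$c$}{c}}\label{s.small}

When $c\to0$, large components can contribute much to both $P$ and~$X$, and we have to use the cancellation in $2P-X$. We do this with electrical networks.

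\subsection{A lower bound valid in every network}
Let $M$ be a connected graph with $m$ edges, where a loop counts twice in the degree. Let $L$ be its Laplacian, $\Pi$ the transition matrix of its random walk and $\pi$ the stationary distribution. Let $1=\xi_1>\xi_2\ge\cdots$ be the eigenvalues of~$\Pi$. Put $T=1/(1-\xi_2)$, or $T=1$ if $M$ has one vertex. For vectors with sum zero, write $\langle\alpha,\beta\rangle=\alpha L^+\beta^{\mathsf T}$, where $L^+$ is the pseudoinverse, and let $\|\cdot\|$ be the associated norm. With $\mathbf 1_a$ the unit mass at~$a$, put
\[
K(a,b)=\langle\mathbf 1_a-\pi,\mathbf 1_b-\pi\rangle,\qquad p_j(a,b)=\Pi^j(a,b)/d_b.
\]
Let $\overline K$ be the average of $K(x,y)$ over all edges~$xy$.

\begin{lem}\label{l.network}
We have $T\le2m\overline K+3$. For all vertices $a,b$ and all $k\ge1$,
\[
K(a,b)+\overline K\ \ge\ \sum_{j=1}^{2k-1}p_j(a,b)+\frac{\tr\Pi^2}{2m}-\frac{k+2}{m}-\sqrt{\frac{2T}{m}\bigl(p_{2k}(a,a)+p_{2k}(b,b)\bigr)}.
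\]
\end{lem}

\begin{proof}
The spectral decomposition gives $2m\overline K=\sum_{i\ge2}\xi_i/(1-\xi_i)$. Since $\sum_{i\ge2}\xi_i\ge-1$, this is at least $-1+\xi_2^2/(1-\xi_2)\ge T-3$.

Next, let $\alpha,\beta,\nu$ be probability vectors, and let $h=L^+(\alpha-\beta)^{\mathsf T}$. We claim that
\begin{equation}\label{sd}
\langle\alpha-\nu,\beta-\nu\rangle\ge-\sqrt{\Var_\nu h}.
\end{equation}
For $\theta>0$, the matrix $L+\theta\diag(\nu)$ is positive definite and its inverse has nonnegative entries. So the quadratic form of the inverse is at least as large at $\alpha+\beta$ as at $\alpha-\beta$. Its value at a vector $\psi$ is the maximum over $g$ of $2\psi g-g^{\mathsf T}Lg-\theta\,\nu(g^2)$. For $\psi=\alpha-\beta$, the choice $g=h-\nu(h)$ gives at least $\|\alpha-\beta\|^2-\theta\Var_\nu h$. For $\psi=\alpha+\beta$, the value is at most $\|\alpha+\beta-2\nu\|^2+4/\theta$, because $4\nu(g)-\theta\nu(g^2)\le4/\theta$. Hence $4\langle\alpha-\nu,\beta-\nu\rangle\ge-4/\theta-\theta\Var_\nu h$. Optimizing over $\theta$ proves~\eqref{sd}.

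Take $\alpha=\mathbf 1_a\Pi^k$, $\beta=\mathbf 1_b\Pi^k$ and $\nu_x=\mathbf 1_x\Pi^2$. Expanding in powers of $\Pi$ gives
\begin{align*}
K(a,b)&=\sum_{j=0}^{2k-1}\Bigl(p_j(a,b)-\frac1{2m}\Bigr)+\langle\alpha-\pi,\beta-\pi\rangle,\\
\overline K&=\frac{\tr(\Pi+\Pi^2+\Pi^3)-3}{2m}+\sum_x\pi_x\|\nu_x-\pi\|^2.
\end{align*}
The two final terms add up to $\sum_x\pi_x\langle\alpha-\nu_x,\beta-\nu_x\rangle$. Since $1-\xi^4\le4(1-\xi)$,
\[
\sum_x\pi_x\Var_{\nu_x}h\le\frac2m\|\alpha-\beta\|^2\le\frac{2T}{m}\bigl(p_{2k}(a,a)+p_{2k}(b,b)\bigr).
\]
The lemma follows from \eqref{sd} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Contracting the cycles}
For an outcome $\omega$, let $\Gamma$ be the set of open edges which lie on open cycles. Let $G/\Gamma$ be obtained by identifying the vertices in each component of~$\Gamma$, keeping all $m$ edges. The outcomes with a given $\Gamma$ correspond bijectively to the spanning forests of $G/\Gamma$. So for a pattern $\mathcal P$ with $k$ parts,
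\begin{equation}\label{mix}
\lambda^{k-1}W(\mathcal P)=\E\,\frac{\#\{\text{spanning forests of }G/\Gamma\text{ with pattern }\mathcal P\}}{\#\{\text{spanning trees of }G/\Gamma\}}.
\end{equation}
Here and below, expectations refer to the connected measure. In particular, $\lambda s(a,b)=\E\,\Res(a,b)$, where $\Res(a,b)=\|\mathbf 1_a-\mathbf 1_b\|^2$ is the effective resistance in $G/\Gamma$.

\begin{prop}\label{p.IV}
In Case~IV, $G$ is simple.
\end{prop}

\begin{proof}
Put $r=\lambda\sigma/2$. By Lemma~\ref{l.first}, $r=\Theta(1/d)$ and all degrees are~$\Theta(d)$. Moreover, $\lambda=o(r)$. For edges $ab$ and $az$, we have
\[
2W(a|bz)=s(a,b)+s(a,z)-s(b,z)\ge(1-o(1))\sigma.
\]
By \eqref{close}, the sum of $W(a|bz)$ over the edges $az$ is at most~$1/\lambda$. Hence $1/\Delta\ge(1-o(1))r$.

Call a vertex \emph{free} if no edge of $\Gamma$ meets it. Each vertex is free with probability at least $1-p\Delta=1-o(1)$.

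For any two edges $e=uv$ and $f=xy$, put
\[
Q(e,f)=\lambda\Bigl(\tfrac12\bigl(s(u,x)+s(u,y)+s(v,x)+s(v,y)\bigr)-s(e)-s(f)\Bigr).
\]
For disjoint edges, this equals $\lambda(2P-X)$. By Lemma~\ref{l.first}(b), we always have $Q(e,f)\le O(d^{-2})$. We now use the notation of Lemma~\ref{l.network} for $M=G/\Gamma$. By~\eqref{mix},
\begin{equation}\label{avgQ}
\frac1m\sum_fQ(e,f)=2\,\E\bigl(K(u,v)+\overline K\bigr)\le O(d^{-2})\qquad\text{for every edge }e=uv.
\end{equation}

\emph{Step 1: multiplicities are bounded.} Averaging \eqref{avgQ} over $e$ gives $\E\overline K\le O(d^{-2})$, so $\E T=O(n/d)$. Note that $1/m=o(d^{-2})$. For each fixed $k$ and each edge~$ab$, Lemma~\ref{l.network} and the Cauchy--Schwarz inequality give
\begin{equation}\label{expect}
\E\bigl(K(a,b)+\overline K\bigr)\ge\E\sum_{j=1}^{2k-1}p_j(a,b)+\frac{\E\tr\Pi^2}{2m}-o(d^{-2})-O\Bigl(\frac1d\max_z\sqrt{\E\,p_{2k}(z,z)}\Bigr),
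\end{equation}
where the last implied constant does not depend on~$k$.

Let $\mu$ be the largest multiplicity in~$G$. The distribution $\nu$ of one step of the walk in $G$, from any vertex, satisfies $\sum_b\nu_b^2/d_b=O(\mu/d^2)$. This bound survives both averaging over starting points and identifying vertices. Therefore $p_{2k}(z,z)\le p_2(z,z)=O(\mu/d^2)$ for every~$\Gamma$. If $a$ and $b$ are free, then $p_1(a,b)\ge\mu_{ab}/\Delta^2$. So \eqref{avgQ} and \eqref{expect} with $k=1$ give $\mu=O(1+\sqrt\mu)$, that is, $\mu=O(1)$.

\emph{Step 2: return probabilities decay.} By Step~1, \eqref{avgQ} and~\eqref{expect}, we have $\E\sum_{j=1}^{2k-1}p_j(a,b)=O(d^{-2})$ for every edge~$ab$, with a constant independent of~$k$. Average over the edges at~$a$. If $a$ is free, the average of $p_j(a,b)$ is $p_{j+1}(a,a)$. Since $p_{2i}(a,a)$ is nonincreasing in~$i$, the averaged sum is then at least $k\,p_{2k}(a,a)$. The event that $a$ is not free contributes $o(d^{-2})$ to $\E\,p_{2k}(a,a)$. Hence
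\[
\E\,p_{2k}(a,a)\le\bigl(O(1/k)+o(1)\bigr)d^{-2}.
\]

\emph{Step 3: choosing the second edge.} Suppose that $e=uv$ has a parallel edge. Then $\E\,p_1(u,v)\ge(2-o(1))r^2$. Counting the edges with both ends free gives $\E\tr\Pi^2/2m\ge(1-o(1))r^2$. Taking $k$ arbitrarily large in \eqref{expect}, we obtain
\[
\frac1m\sum_fQ(e,f)\ge(6-o(1))r^2.
\]
By Foster's theorem, the effective resistances of the edges in $G$ itself add up to $n-1$. So at most a fraction $2/\ell$ of them exceed~$\ell/d$. Since $Q\le O(d^{-2})$, for a large constant $\ell$ we can choose $f=xy$ disjoint from~$e$, with resistance at most $\ell/d$ in~$G$, such that
\begin{equation}\label{gain}
Q(e,f)\ge5.5\,r^2.
\end{equation}
By Rayleigh monotonicity, $\Res(x,y)\le\ell/d$ for every~$\Gamma$.

\emph{Step 4: switching is an improvement.} For distinct free vertices $a$ and $b$, the test function $\mathbf 1_a/d_a-\mathbf 1_b/d_b$ shows that
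\[
\Res(a,b)\ge\frac1{d_a}+\frac1{d_b}-\frac{2\mu}{d_ad_b}\ge(2-o(1))r.
\]
Since also $\E\,\Res(a,b)\le2r$, the ratio $\Res(a,b)/r$ tends to~2 in mean.

By the matrix-tree theorem, the forest ratio in \eqref{mix} for the pattern $u|x|y$ is the Gram determinant of $\mathbf 1_u-\mathbf 1_x$ and $\mathbf 1_y-\mathbf 1_x$. The sum of the four ratios belonging to $B$ is the Gram determinant of $\mathbf 1_u-\mathbf 1_v$ and $\mathbf 1_x-\mathbf 1_y$. After division by~$r^2$, these tend in probability to 3 and~4, respectively. The identity $2A'+B=W(u|x|y)+W(v|x|y)$ also holds for the forest ratios. So the ratio belonging to~$A'$, divided by $r^2$, tends in probability to~1. That ratio is at most $\Res(x,y)\Res(u,x)\le(\ell/d)\Res(u,x)$, which gives uniform integrability. Thus
\[
\lambda^2A'=(1+o(1))r^2.
\]
Furthermore, \eqref{crude} gives
\[
\lambda^2(2A+B)=\lambda^2\bigl(W(u|v|x)+W(u|v|y)\bigr)\le2\lambda^2(\sigma^2+\sigma)=(8+o(1))r^2.
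\]
Now multiply \eqref{S2} by~$\lambda$. The terms $\lambda(\kappa^2-1)X$ and $p\lambda^3D$ are $o(r^2)$, because $X\le\sigma$ and $D\le(1+\sigma)^3$. We obtain $2Q(e,f)\le(10+o(1))r^2$, which contradicts~\eqref{gain}.
\end{proof}

This completes the proof of Theorem~\ref{t.main}.

\section{A conjecture for the remaining values of \texorpdfstring{$m$}{m}}\label{s.open}

Both restrictions in Theorem~\ref{t.main} are used in the proof. For bounded average degree, the estimate \eqref{tight} fails, and we do not know how to exclude cuts with many edges. For average degree comparable to~$n$, the error terms of order $1/m$ in Section~\ref{s.small} are as large as the gain from removing a multiple edge. We nevertheless expect the following strengthening of Conjecture~\ref{cj.multi}.

\begin{conj}
For $3\le n\le m\le\binom n2$ and every $p\in(0,1)$, every $p$-optimal $(n,m)$-graph is simple and almost regular.
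\end{conj}

\end{document}
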